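\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{bigteo}{Theorem}
\renewcommand{\thebigteo}{\Alph{bigteo}}

\newcommand{\Fs}{\mathcal F^s}
\newcommand{\Fu}{\mathcal F^u}
\newcommand{\Or}{\mathcal O}
\newcommand{\GT}{\mathrm{GTPHA}_1(U)}
\newcommand{\RT}{\mathrm{RTPHA}_1(U)}

\title[A short proof of the minimality of one lamination]{A short proof of the minimality of one strong lamination for partially hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nobili's theorem: for a typical transitive, strongly partially hyperbolic attractor with one-dimensional center, one of the two strong laminations is minimal. The usual classification of periodic central curves and the case analysis that follows it are replaced by a single argument. The generic and robust versions of the theorem are obtained together.
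\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable and unstable manifolds of a transitive hyperbolic attractor fill it densely. For a partially hyperbolic attractor one may ask the same of the strong leaves, although they miss the center direction.

For robustly transitive diffeomorphisms with one-dimensional center, Bonatti, D\'iaz and Ures \cite{BDU} showed in dimension three that, open and densely, one of the two strong foliations is minimal. Rodriguez Hertz, Rodriguez Hertz and Ures \cite{RRU} reached every dimension by constructing invariant central curves through periodic points. Nobili \cite{N} carried the result over to attractors. His proof sorts the periodic points into four types, according to the ends of their central curves, and then treats three cases, the last with three subcases.

Crovisier and Potrie \cite{CP} recently proved more when the whole manifold is partially hyperbolic: open and densely among the non-Anosov robustly transitive diffeomorphisms with one-dimensional center, both foliations are minimal. Their proof is much deeper, and relies among other things on \cite{CPS,ACW}.

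Here we prove Nobili's theorem without classifying periodic points. As in \cite{BDU,RRU,N}, we let periodic central curves cross the topological hypersurfaces obtained by saturating a strong unstable disk by strong stable ones. The simplification is to use only the hypersurfaces of an unstable lamination \emph{without periodic points}. These are crossed in just one way, so only one case remains.

\section{Statement of the results}

Let $M$ be a closed Riemannian manifold. For $f\in\operatorname{Diff}^1(M)$ and an open set $U\subset M$, put $\Lambda_f(U)=\bigcap_{n\in\mathbb Z}f^n(U)$. A compact invariant set $\Lambda$ is an \emph{attractor} if $\Lambda=\bigcap_{n\ge0}f^n(V)$ for an open set $V$ with $f(\overline V)\subset V$. We allow $\Lambda=M$. It is \emph{transitive} if it contains a dense forward orbit.

All our attractors are strongly partially hyperbolic with one-dimensional center. That is, they carry a dominated splitting $E^s\oplus E^c\oplus E^u$ into nontrivial bundles, where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded and $\dim E^c=1$. The strong laminations are denoted by $\Fs$ and $\Fu$. Following \cite{N}, for $*\in\{s,u\}$ we call $\Lambda$ \emph{$*$-minimal} if there is $d\ge1$ such that
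\[
\bigcup_{i=1}^d\overline{\mathcal F^*(f^i(x))\cap\Lambda}=\Lambda\qquad\text{for every }x\in\Lambda .
\]

A property of $\Lambda_f(U)$ holds \emph{robustly} if it holds for $\Lambda_g(U)$ for all $g$ in a neighborhood of $f$. It holds \emph{generically} if it holds for $g$ in a residual subset of such a neighborhood. As in \cite{N}, $U$ is understood to be an isolating block, so that $\Lambda_g(U)$ is again an attractor and varies upper semicontinuously.

Let $\GT$ be the set of $f$ for which $\Lambda_f(U)$ is an attractor as above that is robustly non-hyperbolic and generically transitive. Let $\RT\subset\GT$ be the subset where it is robustly transitive. Both sets are open. The theorems of \cite{N} are the following.

\begin{bigteo}[generically transitive case]
For $f$ in a residual subset of $\GT$, the attractor $\Lambda_f(U)$ is generically $s$-minimal or generically $u$-minimal.
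\end{bigteo}

\begin{bigteo}[robustly transitive case]
For $f$ in an open and dense subset of $\RT$, the attractor $\Lambda_f(U)$ is robustly $s$-minimal or robustly $u$-minimal.
\end{bigteo}

Both are immediate consequences of one statement.

\begin{bigteo}
Every nonempty open subset of $\GT$ contains a nonempty open set $\mathcal V$ for which there is $*\in\{s,u\}$ with the following property: if $g\in\mathcal V$ and $\Lambda_g(U)$ is transitive, then $\Lambda_g(U)$ is $*$-minimal.
\end{bigteo}

The idea is as follows. Fix a periodic point $p$ with contracting center, and let $K$ be the union of the strong unstable leaves that miss the stable manifold of its orbit. If $K$ is empty, we are led to $u$-minimality. Otherwise $K$ generically has no periodic points, and its strong stable leaves form walls across the center direction. A periodic central ray that hits a wall must lie in unstable manifolds. We find an open set enclosed between a wall and one of its preimages. By transitivity, a dense set of periodic points then has both central rays inside unstable manifolds. Every strong stable leaf must meet these manifolds, which leads to $s$-minimality.

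This is Theorem~\ref{t.main}, which involves no perturbation. The perturbation results we quote are general ones, all of which underlie \cite{N} as well. They are stated in Section~\ref{s.generic}.

\section{Preliminaries}

Let $\Lambda$ be an attractor as above, and let $\mathcal B=\bigcup_{n\ge0}f^{-n}(V)$ be its basin, which is open and invariant. The set $\Lambda$ contains the periodic points of $\mathcal B$, their unstable manifolds, and the strong unstable leaves of all its points.

We use the standard theory of \cite{HPS}. The bundles $E^s$ and $E^{cs}=E^s\oplus E^c$ and the lamination $\Fs$ are determined by forward orbits, and they extend continuously and invariantly to $\mathcal B$. Compact pieces of strong leaves depend continuously, in the $C^1$ topology, on the point and on the diffeomorphism.

Write $\Or(a)$ for the orbit of $a$. The \emph{index} of a hyperbolic periodic point is the dimension of its stable manifold. In $\Lambda$ it equals $d^s$ or $d^s+1$, where $d^s=\dim E^s$. From now on, $p$ denotes a periodic point of $\Lambda$ of index $d^s+1$, and $q$ one of index $d^s$. Thus $W^u(p)=\Fu(p)$ and $W^s(q)=\Fs(q)$, while $W^s(p)$ is tangent to $E^{cs}$ and $W^u(q)$ is tangent to $E^c\oplus E^u$. Define
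\begin{align*}
K(p)&=\{x\in\Lambda:\ \Fu(x)\cap W^s(\Or(p))=\emptyset\},\\
L(q)&=\{x\in\Lambda:\ \Fs(x)\cap W^u(\Or(q))=\emptyset\}.
\end{align*}
These sets are invariant. The set $K(p)$ is a union of strong unstable leaves, and $x\in L(q)$ implies $\Fs(x)\cap\Lambda\subset L(q)$.

The intersections appearing in the two definitions are always transverse, so they persist when $x$ and $f$ are perturbed. Hence $K(p)$ and $L(q)$ are compact. By compactness and upper semicontinuity of the attractor, \emph{each of the conditions $K(p)=\emptyset$ and $L(q)=\emptyset$ is open in $f$}.

\begin{lema}\label{l.dense}
If $\Lambda$ is transitive, then $\Lambda\subset\overline{W^s(\Or(p))}$ and $\Lambda\subset\overline{W^u(\Or(q))}$.
\end{lema}

\begin{proof}
The set $\Lambda\setminus K(p)$ is open in $\Lambda$ and contains $p$. By transitivity it contains a point $x$ with $\alpha(x)=\Lambda$. Any point of $\Fu(x)\cap W^s(\Or(p))$ has the same $\alpha$-limit set, which gives the first inclusion. For the second, take a point of $\Lambda\setminus L(q)$ whose $\omega$-limit set is $\Lambda$.
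\end{proof}

\section{$C^1$-generic dynamics}\label{s.generic}

\subsection{Quoted results}

\begin{teo}\label{t.generic}
For $f$ in a residual subset of $\GT$, the attractor $\Lambda=\Lambda_f(U)$ is transitive and:
\begin{enumerate}
\item its periodic points are hyperbolic and dense in $\Lambda$;
\item it contains periodic points of both indices;
\item for any two periodic orbits in $\Lambda$, an arbitrarily small perturbation creates a cycle between them, that is, the unstable manifold of each meets the stable manifold of the other.
\end{enumerate}
\end{teo}

Item (1) follows from the Kupka--Smale theorem and Pugh's density theorem \cite{P}. Item (2) is the usual consequence of robust non-hyperbolicity, Ma\~n\'e's ergodic closing lemma \cite{M} and Franks' lemma \cite{F}. Item (3) comes from the connecting lemma \cite{H,BC}; see \cite[\S4.1]{AC}. We also use the connecting lemma directly.

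\begin{teo}[\cite{H,WX}]\label{t.connect}
Let $z$ be a non-periodic point of $f$ and let $\mathcal U$ be a neighborhood of $f$. There is $N\ge1$ such that every neighborhood $W$ of $z$ contains a neighborhood $W'$ of $z$ with the following property. Suppose that $x$ and $y$ lie outside $\widehat W=\bigcup_{|i|\le N}f^i(W)$, and that the forward orbit of $x$ and the backward orbit of $y$ meet $W'$. Then there is $g\in\mathcal U$, equal to $f$ outside $\widehat W$, such that $y$ is on the forward $g$-orbit of $x$.
\end{teo}

The last quoted result is the creation of blenders \cite{BD} by unfolding a cycle. We use it only in Section~\ref{s.final}, to obtain an open set.

\begin{teo}[{\cite[Proposition 2.6]{BDU}; see also \cite[\S6.2]{BDV}}]\label{t.blender}
Let $p$ and $q$ be hyperbolic periodic points of indices $d^s+1$ and $d^s$ in a strongly partially hyperbolic attractor of $f$ with one-dimensional center. If their orbits form a cycle, then $f$ is in the closure of an open set of diffeomorphisms $g$ whose continuations $p_g$, $q_g$ satisfy
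\[
W^s(\Or(p_g))\subset\overline{W^s(\Or(q_g))}\quad\text{and}\quad
W^u(\Or(q_g))\subset\overline{W^u(\Or(p_g))}.
\]
\end{teo}

The role of the splitting in this statement is to rule out homoclinic tangencies.

\subsection{Generic absence of periodic points in $K(p)$}

The next lemma is a routine use of the connecting lemma; compare \cite[\S2.4]{CP}.

\begin{lema}\label{l.aperiodic}
Let $\mathcal U\subset\GT$ be an open set on which a continuation $p_g$ is defined. For $g$ in a residual subset of $\mathcal U$, the set $K(p_g)$ contains no periodic point.
\end{lema}

\begin{proof}
For each $n$, on an open and dense set the points of period at most $n$ are hyperbolic and are locally given by finitely many continuations. For such a continuation $a_g\in\Lambda_g(U)$, the condition $a_g\notin K(p_g)$ is open. By Baire's theorem it suffices to show that it is dense.

Take $f$ with a transitive attractor, write $a=a_f$ and $p=p_f$, and pick $z\in\Fu(a)\setminus\{a\}$. This point is not periodic, and $W^s(\Or(p))$ accumulates on it by Lemma~\ref{l.dense}. Given a neighborhood of $f$, let $N$ be as in Theorem~\ref{t.connect}.

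Choose a backward invariant compact local strong unstable manifold $D^u$ of $\Or(a)$, and a forward invariant compact local stable manifold $D^s$ of $\Or(p)$. Take them small enough to miss the points $f^i(z)$, $|i|\le N$. Then choose $W$ so that the closure of $\widehat W$ misses $D^u\cup D^s$.

Let $x\in D^u$ be a backward iterate of $z$, and let $y\in D^s$ be a forward iterate of a point of $W'\cap W^s(\Or(p))$. The perturbation that connects $x$ to $y$ equals $f$ near $D^u\cup D^s$. It therefore makes the strong unstable manifold of $\Or(a)$ meet $W^s(\Or(p))$.
\end{proof}

\section{An invariant extension of the center bundle}

Central curves may leave the attractor, so we need $E^c$ on the whole basin. The usual invariant section argument \cite{HPS} provides it.

\begin{lema}
The bundle $E^c$ extends to a continuous $Df$-invariant line field on $\mathcal B$.
\end{lema}

\begin{proof}
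The lines of $E^{cs}(y)$ complementary to $E^s(y)$ form an affine space, and $Df$ acts on these spaces by affine maps. By domination, some iterate of this action is a uniform contraction over $\overline V$.

Fix a continuous section $e_0$ over $\overline V$ and a continuous function $\varphi\colon\overline V\to[0,1]$, supported in $f(V)$ and equal to $1$ on $f^2(\overline V)$. The operator $e\mapsto(1-\varphi)e_0+\varphi\,f_*e$ on continuous sections has a contracting iterate, hence a fixed point $e$. This section satisfies $Df(e(y))=e(f(y))$ for $y\in f(V)$. On $\Lambda$ it equals $E^c$, the only continuous invariant section there. Extend $e|_{f(V)}$ to $\mathcal B$ by pulling back.
\end{proof}

Fix such an extension. A \emph{central curve} is an immersed $C^1$ curve in $\mathcal B$ tangent to $E^c$; we do not assume unique integrability. A \emph{ray} is a central curve $\gamma\colon[0,T)\to\mathcal B$, parametrized by arc length, such that either $T=\infty$ or $\gamma(t)$ converges to a point outside $\mathcal B$ as $t\to T$. Up to reparametrization, $f$ and $f^{-1}$ send rays to rays.

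Given $x\in\Lambda$, use exponential coordinates $(\xi,\eta,\zeta)\in E^s(x)\times E^c(x)\times E^u(x)$, with sup norms. A \emph{box} at $x$ is a set
\[
Q=\{|\xi|,|\eta|,|\zeta|\le\varepsilon\}\subset\mathcal B,
\]
where $\varepsilon$ is as small as needed. Its \emph{top} and \emph{bottom} are the faces $\eta=\varepsilon$ and $\eta=-\varepsilon$. A path \emph{crosses} $Q$ if it lies in $Q$ and joins the bottom to the top. Put
\[
Q'=\{|\xi|,|\zeta|<\varepsilon/2,\ |\eta|<\varepsilon\}.
\]
In $Q$ the field $E^c$ is almost parallel to the $\eta$-axis, so it has an upward and a downward direction. An upward ray starting in $Q'$ stays in $Q$ until it reaches the top. If it starts near $x$, it stays in $Q'$ until then. The same holds for downward rays and the bottom.

\begin{lema}\label{l.box}
Let $Q$ be a box at $x\in\Lambda$.
\begin{enumerate}
\item There is a compact set $\Delta\subset\bigcup_{y\in\Fu(x)}\Fs(y)$, disjoint from the top and the bottom, that meets every path crossing $Q$.
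\item Every path in $\Lambda$ that crosses $Q$ contains a point $z$ such that $\Fu(z)\cap\Fs(x)\ne\emptyset$.
\end{enumerate}
\end{lema}

\begin{proof}
For $y\in\Lambda$ within distance $O(\varepsilon)$ of $x$, the local strong leaves of $y$ have parametrizations
\[
S_y(\xi)=y+(\xi,0,0)+o(\varepsilon),\qquad U_y(\zeta)=y+(0,0,\zeta)+o(\varepsilon),
\]
defined for $|\xi|,|\zeta|\le2\varepsilon$ and depending continuously on $y$. Let $\Delta$ be the set of points $S_{U_x(\zeta)}(\xi)$. Given a crossing path $c\colon[0,1]\to Q$, consider the map
\[
(\xi,\theta,\zeta)\mapsto S_{U_x(\zeta)}(\xi)-c(\theta)\ \text{ for (1)},\qquad
(\xi,\theta,\zeta)\mapsto S_x(\xi)-U_{c(\theta)}(\zeta)\ \text{ for (2)}.
\]
Each coordinate of the map takes opposite signs on the corresponding pair of opposite faces of the domain. By the Poincar\'e--Miranda theorem, the map has a zero.
\end{proof}

\section{A criterion for minimality}

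\begin{lema}\label{l.criterion}
Let $\Lambda$ be transitive.
\begin{enumerate}
\item If $K(p)=\emptyset$ and $\Lambda\subset\overline{W^u(\Or(p))}$, then $\Lambda$ is $u$-minimal.
\item If $L(q)=\emptyset$ and $\Lambda\subset\overline{W^s(\Or(q))}$, then $\Lambda$ is $s$-minimal.
\end{enumerate}
\end{lema}

\begin{proof}
We start with (2). By transversality and compactness, some compact set $D\subset W^u(\Or(q))$ meets the strong stable leaf of every point of $\Lambda$. Fix $x\in\Lambda$. Since $\Fs(f^n(x))$ meets $D$, the leaf $\Fs(x)$ meets $f^{-n}(D)$ for every $n$. Its closure thus contains a point $q'\in\Or(q)$, and therefore all of $\Fs(q')=W^s(q')$. If $d$ is the period of $q$, the closure of
\[
S=\bigcup_{i=1}^d\Fs(f^i(x))
\]
contains $W^s(\Or(q))$, and hence $\Lambda$.

Now let $z\in W^u(\Or(q))$. The local strong stable leaves through points of $S$ tending to $z$ meet $W^u(\Or(q))$ at points tending to $z$. These points lie in $S\cap\Lambda$. By Lemma~\ref{l.dense}, $S\cap\Lambda$ is dense in $\Lambda$.

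For (1), reverse time in the first paragraph. The second paragraph is not needed, because strong unstable leaves lie in $\Lambda$.
\end{proof}

\section{Central curves and the dichotomy}

In this section all periodic points of $\Lambda$ are assumed to be hyperbolic.

\subsection{Periodic rays}

A ray $\gamma\colon[0,T)\to\mathcal B$ is \emph{periodic} if there are an iterate $F=f^N$, $N\ge1$, and an increasing homeomorphism $h$ of $[0,T)$ such that $F\circ\gamma=\gamma\circ h$.

The next lemma is a version of \cite[Theorem 2]{RRU}; see also \cite[\S3]{GS}. Hyperbolicity allows a direct proof, valid for all periods.

\begin{lema}\label{l.ray}
From each periodic point $a\in\Lambda$ there is a periodic ray in each of the two directions of $E^c(a)$.
\end{lema}

\begin{proof}
Let $F$ be an iterate of $f$ that fixes $a$ and preserves the orientation of $E^c(a)$. Let $b\in\Lambda$ be any fixed point of $F$ at which the orientation of $E^c$ is preserved. We first construct an $F$-invariant central curve leaving $b$ in a prescribed direction. Replacing $F$ by $F^{-1}$ for this purpose if necessary, assume that $E^c(b)$ is contracted.

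In a chart with $b=0$, write $F(y)=Ay+R(y)$ with $R(y)=o(|y|)$. Let $X$ be the unit vector field tangent to $E^c$ that has the prescribed direction at $b$. The matrix $I-A$ is invertible; put $C=2\|(I-A)^{-1}\|+1$. For small $\tau>0$, and for continuous paths $c$ defined on $[0,\tau]$ with $|c|\le C\tau$, set
\[
(\Phi c)(t)=(I-A)^{-1}\Big(R(c(\tau))+\int_0^\tau X(c(s))\,ds\Big)-\int_t^\tau X(c(s))\,ds .
\]
Since $|R(c(\tau))|\le\tau$, the continuous operator $\Phi$ preserves this ball of paths. Its values are $1$-Lipschitz paths, so Schauder's theorem gives a fixed point $c$. The equation $\Phi c=c$ says that
\[
c'=X(c)\qquad\text{and}\qquad c(0)=F(c(\tau)).
\]

Near $b$, the map $F$ contracts $E^c$ and preserves its orientation. Hence the arcs $F^k(c)$, $k\in\mathbb Z$, fit together into a central curve. For $k\ge0$ their lengths decrease geometrically and they stay within $O(\tau)$ of $b$. They therefore converge to a fixed point, which is $b$ if $\tau$ is small. We call this curve, together with $b$, a \emph{branch}.

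A branch that is not a ray has finite length and ends at a point $b'\in\mathcal B$. This point is fixed by $F$, so it lies in $\Lambda$, and $F$ preserves the orientation of $E^c(b')$. We may thus continue with a branch that leaves $b'$ in the direction of arrival.

There are finitely many pairs consisting of a fixed point $b$ as above and a direction. Choose one branch for each pair, and concatenate branches starting from $a$. Either the process stops at a branch that is a ray, or it yields a curve of infinite length. In both cases the result is a periodic ray.
\end{proof}

For $K\subset\Lambda$, write $\Fs(K)=\bigcup_{x\in K}\Fs(x)$.

\begin{lema}\label{l.hit}
Let $K\subset\Lambda$ be a compact invariant set without periodic points, and let $\gamma$ be a periodic ray that meets $\Fs(K)$. Then there is $t_0$ such that:
\begin{enumerate}
\item $\gamma([0,t_0])$ is disjoint from $\Fs(K)$;
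\item $h^{-k}(t)\to t_0$ as $k\to\infty$ for every $t>t_0$, and $\gamma([t_0,T))\subset W^u(b)$, where $b=\gamma(t_0)$ is a periodic point of index $d^s$;
\item every point of $\gamma$ lies in the unstable manifold of a periodic point of $\gamma([0,t_0])$.
\end{enumerate}
\end{lema}

\begin{proof}
Points of $\Fs(K)$ have their $\omega$-limit sets in $K$. So if $\gamma(t)\in\Fs(K)$, the sequence $h^k(t)$ cannot converge to a fixed point of $h$ as $k\to\infty$. It follows that $h$ has a last fixed point $t_0$, that (1) holds, and that $h(t)>t$ on $(t_0,T)$.

The backward $h$-orbit of any $t$ therefore converges to a fixed point in $[0,t_0]$, which is $t_0$ if $t\ge t_0$. This gives (2) and (3). The index of $b$ is $d^s$ because $W^u(b)$ contains a central curve through $b$.
\end{proof}

\subsection{The main step}

\begin{teo}\label{t.main}
Let $\Lambda$ be transitive, with hyperbolic and dense periodic points. Suppose that $\Lambda$ contains a nonempty compact invariant union $K$ of strong unstable leaves that has no periodic point. Then $L(q)=\emptyset$ for some periodic point $q$ of index $d^s$.
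\end{teo}

\begin{proof}
For every box at a point of $K$, the set $\Delta$ of Lemma~\ref{l.box} is contained in $\Fs(K)$.

\medskip
\noindent\emph{Step 1: the choice of $q$.}
Take a box at a point of $K$ and a periodic point near its center. Two opposite periodic rays from this point together contain a path crossing the box, so one of them meets $\Fs(K)$. By Lemma~\ref{l.hit}, the intersection lies in $W^u(q)$ for a periodic point $q$ of index $d^s$. Put $L=L(q)$. We have found a point $x\in K\setminus L$.

\medskip
\noindent\emph{Step 2: an open set between two walls.}
Call a direction of $E^c(y)$, $y\in\mathcal B$, \emph{blocked} if every ray leaving $y$ in that direction has an initial arc that avoids $L$ and ends in $\Fs(K)$. This property is preserved by $Df$ and $Df^{-1}$. We claim that there is an open set $Z$, meeting $\Lambda$, on which both directions are blocked.

Take a box $Q$ at $x$ that is disjoint from $L$. Let $Z^+$ be the set of points of $Q'\setminus\Delta$ that cannot be joined to the top by a path in $Q\setminus\Delta$. Define $Z^-$ in the same way using the bottom. These sets are open, and they cover $Q'\setminus\Delta$ by Lemma~\ref{l.box}(1). The upward direction is blocked on $Z^+$, and the downward direction is blocked on $Z^-$.

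Take a periodic point $a$ near $x$. It is not in $\Fs(K)$, so by symmetry we may assume that $a\in Z^+$. An upward periodic ray $\gamma$ from $a$ meets $\Delta$ and then reaches the top. Let $b=\gamma(t_0)$ be given by Lemma~\ref{l.hit}. The arc from $a$ to $b$ avoids $\Delta$, so $b\in Z^+$.

Let $w=\gamma(t)$ be a point just before $\gamma$ first reaches the top. Then $t>t_0$ and $w\in Z^-$. For large $k$ the point
\[
y=F^{-k}(w)=\gamma(h^{-k}(t))
\]
is close to $b$, so it lies in $Z^+$. Since $h$ is increasing, $DF^k$ sends the upward direction at $y$ to the upward direction at $w$. By continuity, $DF^k$ preserves the upward direction on a neighborhood
\[
Z\subset Z^+\cap F^{-k}(Z^-)
\]
of $y$. Both directions are then blocked on $Z$. Moreover $y\in W^u(b)\subset\Lambda$, which proves the claim.

\medskip
\noindent\emph{Step 3: $L$ is empty.}
Suppose that $x'\in L$, and take a box at $x'$. By transitivity and the density of periodic points, there is a periodic point $a'$ near $x'$ whose orbit meets $Z$. Both directions at $a'$ are blocked. By Lemma~\ref{l.hit}(1) and (3), every point of two opposite periodic rays from $a'$ lies in the unstable manifold of a periodic point outside $L$. In particular, both rays lie in $\Lambda$.

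By Lemma~\ref{l.box}(2), the leaf $\Fs(x')$ meets $\Fu(z)$ for some point $z$ of these rays. Let $b'\notin L$ be a periodic point with $z\in W^u(b')$. The intersection point lies in $\Fu(z)\subset W^u(b')\subset\Lambda$. It also lies in $L$, since it is on the strong stable leaf of $x'$. Its backward orbit accumulates on $b'$, and $L$ is compact and invariant. Hence $b'\in L$, a contradiction.
\end{proof}

\section{Proof of Theorems A and B}\label{s.final}

\begin{proof}[Proof of Theorem C]
Let $\mathcal U\subset\GT$ be open and nonempty. By Theorem~\ref{t.generic}(2), after shrinking $\mathcal U$ we have a continuation $p_g$ of index $d^s+1$ on $\mathcal U$. Choose $f\in\mathcal U$ satisfying the conclusions of Theorem~\ref{t.generic} and Lemma~\ref{l.aperiodic}, and write $p=p_f$.

If $K(p)=\emptyset$, put $*=u$ and let $q$ be any periodic point of index $d^s$ in the attractor. Otherwise put $*=s$, and apply Theorem~\ref{t.main} to $K(p)$ to obtain $q$ with $L(q)=\emptyset$. In either case, the set that is empty remains empty on a neighborhood $\mathcal U'\subset\mathcal U$ of $f$.

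By Theorem~\ref{t.generic}(3), some diffeomorphism in $\mathcal U'$ has a cycle between the continuations of $\Or(p)$ and $\Or(q)$. So the inclusions of Theorem~\ref{t.blender} hold on a nonempty open set $\mathcal V\subset\mathcal U'$. If $g\in\mathcal V$ and $\Lambda_g(U)$ is transitive, these inclusions and Lemma~\ref{l.dense} give
\begin{equation}\label{e.dense}
\Lambda_g(U)\subset\overline{W^s(\Or(q_g))}\cap\overline{W^u(\Or(p_g))}.
\end{equation}
By Lemma~\ref{l.criterion}, $\Lambda_g(U)$ is $*$-minimal.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
The union of all the sets $\mathcal V$ given by Theorem C is open and dense in $\GT$. In each $\mathcal V$ the attractor is transitive, and hence $*$-minimal, for a residual set of diffeomorphisms. This is Theorem A.

The intersection of this union with the open set $\RT$ is open and dense in $\RT$. There the attractor is always transitive, which gives Theorem B.
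\end{proof}

\section{Final considerations}

Blenders serve only to make \eqref{e.dense} hold for every transitive attractor in an open set. For Theorem A alone they can be replaced by the fact that a generic transitive attractor is the homoclinic class of each of its periodic points \cite{BC}.

Two traces of the earlier proofs are worth pointing out. The use of a hypersurface together with one of its preimages appears in the last case of \cite[\S8]{N}. Here it is the whole argument, because the walls come from a set without periodic points. The generic absence of strong connections between periodic points, proved in \cite[\S6]{N}, is no longer needed. Its role is taken by Lemma~\ref{l.aperiodic} and by the choice of a box disjoint from $L$ in Step 2.

\end{document}
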